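\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CPL}{\mathsf{CPL}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\Lb}{\bar{\mathsf{L}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mb}{\bar{\mathsf{M}}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\Sub}{Sb}
\DeclareMathOperator{\den}{den}

\begin{document}

\title{Maximality and strong maximality in finite-valued logics by means of substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Coniglio, Esteva, Gispert and Godo on the maximality of a finite matrix logic w.r.t.\ the logic of a submatrix. Under their hypotheses, an evaluation which leaves the submatrix is onto, so it refutes an instance of every non-theorem. Recovery operators are not needed, and neither is finiteness. We also reprove their strong maximality theorems for the {\L}ukasiewicz logics $\Lg^i_n$ defined by order filters. There, one substitution defined by two cases replaces the theory of quasivarieties of MV-algebras.
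\end{abstract}

\section{Introduction}

In this paper we revisit two ways in which a logic $L_1$ can lie immediately below a logic $L_2$. Informally, $L_1$ is \emph{maximal} w.r.t.\ $L_2$ when adding any missing theorem of $L_2$ turns it into $L_2$. It is \emph{strongly maximal} when the same happens with any missing rule.

The main theorem of Coniglio, Esteva, Gispert and Godo \cite[Theorem~1]{CEGG} is a sufficient condition for the logic of a finite matrix to be maximal w.r.t.\ the logic of a submatrix.\footnote{Results of \cite{CEGG} are numbered as in the arXiv version. This one is Theorem~2.4 in the journal.} It unifies many results on paraconsistent logics and continues to be applied, see e.g.\ \cite{CGF,CO}. Its proof normalizes the new axiom, assembles a recovery set from instances of the normalized formula, and proves a derivability adjustment theorem, from which maximality is deduced.

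The proof given here omits these three steps. It only uses that every evaluation factors through a surjective one by means of a substitution. This fact is classical. It underlies the description of axiomatic extensions by submatrices, which is the closest earlier work we know: Wojtylak \cite[Theorem~1]{Wojt76b} showed that the theorems obtained by adding axioms to a matrix logic are the formulas valid in all the submatrices that validate those axioms. See also \cite{Pynko} and, for the formulation in terms of evaluations, \cite[Section~3]{CM}. What we add is the observation that the hypotheses of \cite{CEGG} make all the relevant evaluations surjective, so that no such description is required.

The other central results of \cite{CEGG} (Theorems~7 and~10 there) concern strong maximality among finite-valued {\L}ukasiewicz logics with an order filter of designated values. Their proofs go through equivalence of deductive systems, algebraizability, and the classification of critical MV-algebras and their quasivarieties in \cite{GT}. The number of extensions of such logics had been studied by W\'ojcicki \cite{Woj74} and Malinowski \cite{Mal}, with the help of a representation theorem for {\L}ukasiewicz algebras (see the account in \cite{Wojt79}). We obtain both theorems from a single substitution. It is a one-variable relative of the substitutions used in the study of structural completeness by Prucnal \cite{Pru} and Dzik \cite{Dzik}. The only result we use without proof is that the logic of a finite matrix is finitary, and the main theorem does not need it.

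Section~\ref{max} contains the whole proof of the main theorem and can be read alone. Section~\ref{luk} applies it to {\L}ukasiewicz logics, and Section~\ref{strong} deals with strong maximality. Ideal paraconsistency is treated in Section~\ref{ideal}, and Section~\ref{concl} has some final comments.

\section{Maximality and surjective evaluations} \label{max}

By a \emph{logic} we mean a structural Tarskian consequence relation, not necessarily finitary, on the formulas of a propositional signature. Logics are ordered by inclusion. We write $\Sub(\varphi)$ for the set of substitution instances of $\varphi$. The least extension of $L$ having $\varphi$ as a theorem is denoted by $L+\varphi$, so that
$$\Gamma \vdash_{L+\varphi} \psi \quad\mbox{iff}\quad \Gamma\cup\Sub(\varphi) \vdash_L \psi .$$

\begin{definition}
Let $L_1\subsetneq L_2$. The logic $L_1$ is \emph{maximal} w.r.t.\ $L_2$ if $L_1+\varphi=L_2$ whenever $\varphi$ is a theorem of $L_2$ and not of $L_1$.
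\end{definition}

A \emph{matrix} $\langle\mathbf A,F\rangle$ consists of an algebra and a set $F\subseteq A$. An \emph{evaluation} is a homomorphism $e$ from the algebra of formulas to $\mathbf A$. It \emph{satisfies} $\Gamma$, or is a \emph{model} of $\Gamma$, if $e[\Gamma]\subseteq F$. In the matrix logic $L=\langle\mathbf A,F\rangle$, $\Gamma\vdash_L\psi$ means that every model of $\Gamma$ satisfies $\psi$. For a formula $\alpha(p)$ in one variable, $\alpha(a)$ is its value when $p$ takes the value $a$.

\begin{theorem}[{\cite[Theorem~1]{CEGG}}] \label{main}
Let $L_1=\langle\mathbf A_1,F_1\rangle$ and $L_2=\langle\mathbf A_2,F_2\rangle$ be distinct matrix logics, where $\mathbf A_2$ is a subalgebra of $\mathbf A_1$ and $F_2=F_1\cap A_2$. Suppose that:
\begin{enumerate}
\item $A_1=\{0,1,a_1,\dots,a_n\}$ and $A_2=\{0,1,a_1,\dots,a_k\}$, with $0\notin F_1$, $1\in F_2$, and $\{0,1\}$ a subalgebra of $\mathbf A_2$;
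\item there are formulas $\top(p)$ and $\bot(p)$ with constant values $1$ and $0$ on $A_1$;
\item whenever $k<i\le n$, $1\le j\le n$ and $i\neq j$, there is a formula $\alpha^i_j(p)$ with $\alpha^i_j(a_i)=a_j$.
\end{enumerate}
Then $L_1$ is maximal w.r.t.\ $L_2$.
\end{theorem}

\begin{proof}
The evaluations for $L_2$ are the evaluations for $L_1$ with values in $A_2$, and they satisfy the same formulas in both matrices. In particular $L_1\subseteq L_2$. Let $\varphi$ be a theorem of $L_2$, and let $e_0$ be an evaluation for $L_1$ with $e_0(\varphi)\notin F_1$. To get $L_1+\varphi=L_2$ it suffices to show that, for every evaluation $e$ for $L_1$,
$$e \mbox{ satisfies } \Sub(\varphi) \quad\mbox{iff}\quad e \mbox{ takes all its values in } A_2 .$$

If $e$ takes its values in $A_2$, then so does $e\circ\sigma$ for every substitution $\sigma$. Hence $e(\sigma(\varphi))\in F_2\subseteq F_1$.

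Otherwise the image of $e$ contains some $a_i$ with $i>k$. Being a subalgebra, it contains $0$ and $1$ by condition~2, and every other $a_j$ by condition~3. So $e$ is onto, and for each variable $u$ we can choose a formula $\sigma(u)$ with $e(\sigma(u))=e_0(u)$. The homomorphisms $e\circ\sigma$ and $e_0$ agree on the variables, whence $e(\sigma(\varphi))=e_0(\varphi)\notin F_1$.
\end{proof}

\begin{remark} \label{gen}
Conditions 1--3 served only to make $e$ onto. They can therefore be replaced by the single condition that \emph{every element of $A_1\setminus A_2$ generates $\mathbf A_1$}. The algebras may then be infinite, and no constant has to be definable.
\end{remark}

\begin{example}
In three-valued {\L}ukasiewicz logic, the classical tautology $\varphi=(p_1\to(p_1\to p_2))\to(p_1\to p_2)$ fails for $e_0(p_1)=1/2$ and $e_0(p_2)=0$. A non-classical evaluation $e$ gives some variable $u$ the value $1/2$. It then refutes the instance of $\varphi$ given by $\sigma(p_1)=u$ and $\sigma(p_2)=\neg(u\to u)$. Thus only the classical evaluations satisfy $\Sub(\varphi)$. \hfill $\blacksquare$
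\end{example}

\section{Definable functions and maximality in finite-valued {\L}ukasiewicz logics} \label{luk}

Let $\mathbf C_n$ be the algebra on $C_n=\{0,\frac1n,\dots,\frac{n-1}{n},1\}$ with $\neg x=1-x$ and $x\to y=\min\{1,1-x+y\}$. The operations $\wedge=\min$, $\vee=\max$, $x\oplus y=\min\{1,x+y\}$ and $x\otimes y=\max\{0,x+y-1\}$ are defined from these as usual. We write $kx$ and $x^k$ for the $k$-fold iterates of $\oplus$ and $\otimes$, and $\bot$ for $\neg(p\to p)$. If $\den(x)$ is the denominator of $x$ in lowest terms, with $\den(0)=\den(1)=1$, then $x\in C_n$ iff $\den(x)\mid n$.

For $1\le i\le n$, let $F_{i/n}=\{x\in C_n : x\ge i/n\}$ and
$$\Lg^i_n=\langle\mathbf C_n,F_{i/n}\rangle, \qquad \Lb^i_n=\langle\mathbf C_n\times\mathbf C_1,F_{i/n}\times\{1\}\rangle .$$
Classical logic $\CPL$ is $\Lg^1_1$, and evaluations in $\mathbf C_1$ are called \emph{classical}.

From here on we fix $1\le j\le N$. For each divisor $d$ of $N$ we put
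$$\M_d=\langle\mathbf C_d,F_{j/N}\cap C_d\rangle, \qquad \Mb_d=\langle\mathbf C_d\times\mathbf C_1,(F_{j/N}\cap C_d)\times\{1\}\rangle .$$
These are the logics $\Lg^{j/N}_d$ and $\Lb^{j/N}_d$ of \cite{CEGG}. Note that $\Lg^j_N=\M_N\subseteq\M_d\subseteq\M_1=\CPL$.

The next lemma is well known, part (b) being a case of McNaughton's criterion \cite{McN}. We prove it to keep the paper self-contained.

\begin{lemma} \label{def}
\emph{(a)} The subalgebras of $\mathbf C_N$ are the $\mathbf C_m$ with $m\mid N$. Hence each $x\in C_N$ generates $\mathbf C_{\den(x)}$.

\emph{(b)} Every $f\colon C_N\to C_N$ such that $f(x)\in C_{\den(x)}$ for all $x$ is defined by a formula in one variable.
\end{lemma}

\begin{proof}
(a) Each such $\mathbf C_m$ is clearly a subalgebra. Let $c$ be the least positive element of a subalgebra $\mathbf B$. As $B$ is closed under $y\mapsto\neg(y\to c)=\max\{0,y-c\}$, all its elements, including $1$, are integer multiples of $c$. So $c=1/m$ with $m\mid N$, and closure under $\oplus$ gives $B=C_m$.

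(b) Given $a\neq b$ in $C_N$, choose a formula $t(p)$ maximizing $t(a)-t(b)$. One of $p$ and $\neg p$ shows that the maximum is positive. The difference would be doubled by $t\oplus t$ if $t(a)\le 1/2$, and by $t\otimes t$ if $t(b)\ge 1/2$. Hence $t(b)<1/2<t(a)$, and $s_{a,b}=N(t\otimes t)$ has value $1$ at $a$ and $0$ at $b$. By (a) there are formulas $t_a(p)$ with $t_a(a)=f(a)$. Then $\bigvee_a\big(t_a\wedge\bigwedge_{b\ne a}s_{a,b}\big)$ defines $f$.
\end{proof}

In particular, all characteristic functions are definable. For $d\mid N$, fix a formula $\theta_d(p)$ such that, for $x\in C_N$,
$$\theta_d(x)=\begin{cases} 0 & \mbox{if } d\mid\den(x),\\ 1 & \mbox{otherwise.}\end{cases}$$
For $m\mid N$, the denominators occurring in $C_m$ are the divisors of $m$. Therefore
\begin{equation} \label{theta}
\theta_d \mbox{ is a theorem of } \M_m \quad\mbox{iff}\quad d\nmid m .
\end{equation}

\begin{proposition}[{\cite[Corollaries~2 and~4]{CEGG}}] \label{power}
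Let $n$ be a proper divisor of $N$. Then $\M_N$ is maximal w.r.t.\ $\M_n$ iff $N=q^k$ and $n=q^{k-1}$ for some prime $q$ and $k\ge1$. In particular, $\Lg^j_q$ is maximal w.r.t.\ $\CPL$ for $q$ prime.
\end{proposition}

\begin{proof}
By \eqref{theta}, $\theta_N$ is a theorem of $\M_n$ and not of $\M_N$. The arithmetical condition says that every proper divisor of $N$ divides $n$. If it holds, each $x\in C_N\setminus C_n$ has denominator $N$ and so generates $\mathbf C_N$. Then Theorem~\ref{main} applies, in the form of Remark~\ref{gen}. If some proper divisor $d$ of $N$ does not divide $n$, then $\M_N+\theta_N$ is contained in $\M_d$, which lacks the theorem $\theta_d$ of $\M_n$.
\end{proof}

\section{Substitutions, explosion rules and strong maximality} \label{strong}

\subsection{Preliminaries}

For a rule $R$, let $L+R$ be the least extension of $L$ in which $R$ holds.

\begin{definition}
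Let $L_1\subsetneq L_2$. The logic $L_1$ is \emph{strongly maximal} w.r.t.\ $L_2$ if $L_1+R=L_2$ whenever $R$ is a finitary rule which holds in $L_2$ and not in $L_1$.
\end{definition}

\begin{remark} \label{cover}
If no logic lies strictly between $L_1\subsetneq L_2$, then $L_1$ is strongly maximal w.r.t.\ $L_2$. If a finitary logic $L$ lies strictly between them, it is not: some finitary rule $R$ of $L$ fails in $L_1$, and $L_1+R\subseteq L$. Recall that the logic of a finite matrix is finitary (see \cite{Woj88}). Hence so is the intersection of two such logics.
\end{remark}

We need the following case of the standard description of the logic of a product matrix (cf.\ \cite[(1.3)]{Wojt76a}):
\begin{equation} \label{prod}
\Gamma\vdash_{\Mb_d}\psi \quad\mbox{iff}\quad \Gamma\vdash_{\M_d}\psi \ \mbox{ or } \ \Gamma \mbox{ has no classical model.}
\end{equation}
Indeed, a model of $\Gamma$ in the product is a pair $(e,v)$ of models of $\Gamma$ in $\mathbf C_d$, with $v$ classical. Either alternative on the right makes all such pairs satisfy $\psi$. If both fail, pair a countermodel $e$ with a classical model $v$ of $\Gamma$. It follows that $\M_d\subseteq\Mb_d\subseteq\CPL$, and that $\M_d$ and $\Mb_d$ have the same theorems.

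The key step is the following lemma, which reduces an arbitrary rule to a fixed one in one variable.

\begin{lemma} \label{switch}
Let $d\mid N$ and let $L$ be an extension of $\M_N$.

\emph{(a)} If $L\not\subseteq\M_d$, then $\neg\theta_d\vdash_L\bot$.

\emph{(b)} If $L\not\subseteq\Mb_d$, then $\vdash_L\theta_d$.
\end{lemma}

\begin{proof}
In both cases there are an inference $\Gamma\vdash_L\psi$ and an evaluation $e$ in $\mathbf C_d$ which satisfies $\Gamma$ but not $\psi$. In case (b), by \eqref{prod}, we can take $\Gamma$ with a classical model $v$. In case (a), let $v$ be any classical evaluation.

When $d\mid\den(x)$ we have $C_d\subseteq C_{\den(x)}$. So Lemma~\ref{def}(b) provides a substitution $\sigma$, whose values are formulas in $p$, such that
\begin{equation} \label{cases}
\sigma(\chi)(x)=\begin{cases} e(\chi) & \mbox{if } d\mid\den(x),\\ v(\chi) & \mbox{otherwise}\end{cases}
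\end{equation}
for every variable $\chi$ and every $x\in C_N$. For fixed $x$ both sides are homomorphisms in $\chi$, so \eqref{cases} holds for every formula $\chi$. Now $\sigma[\Gamma]\vdash_L\sigma(\psi)$ by structurality, and $\sigma(\psi)\vdash_{\M_N}\theta_d$ because $e(\psi)$ is not designated. Thus
$$\sigma[\Gamma]\vdash_L\theta_d .$$
In case (b), \eqref{cases} shows that $\sigma[\Gamma]$ consists of theorems of $\M_N$, so $\vdash_L\theta_d$. In case (a), it shows that each member of $\sigma[\Gamma]$ follows from $\neg\theta_d$ in $\M_N$. So $\neg\theta_d\vdash_L\theta_d$, and we conclude by $\theta_d,\neg\theta_d\vdash_{\M_N}\bot$.
\end{proof}

For the axiomatizations we use the formula $j(p\wedge\neg p)$. It has no classical model, and every set without one entails an instance of it.

\begin{lemma} \label{unsat}
If $\Gamma$ has no classical model, then $\Gamma\vdash_{\M_N}j(\delta\wedge\neg\delta)$ for some formula $\delta$.
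\end{lemma}

\begin{proof}
Some finite subset of $\Gamma$ has no classical model. Let $\delta$ be the disjunction of the formulas $u\wedge\neg u$, for $u$ a variable of that subset. A model $e$ of $\Gamma$ gives one of these variables a value other than $0$ and $1$. Hence $1/N\le e(\delta)\le1/2$, and so $e(j(\delta\wedge\neg\delta))\ge j/N$.
\end{proof}

\subsection{Strong maximality with respect to classical logic}

Let $(exp_j)$ be the explosion rule $j(p\wedge\neg p)\,/\,\bot$.

\begin{theorem}[{\cite[Theorem~7, Corollaries~6 and~7]{CEGG}}] \label{prime}
Let $q$ be prime and $1\le j\le q$. Then $\Lb^j_q$ is the least proper extension of $\Lg^j_q$, and the only logic strictly between $\Lg^j_q$ and $\CPL$. Thus $\Lg^j_q$ is strongly maximal w.r.t.\ $\Lb^j_q$, and $\Lb^j_q$ is strongly maximal w.r.t.\ $\CPL$. Moreover, $\Lb^j_q$ is axiomatized over $\Lg^j_q$ by $(exp_j)$, and also by $j(p\wedge\neg p)\,/\,(u\vee\neg u)^q$.
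\end{theorem}

\begin{proof}
Take $N=q$, so that $\Lg^j_q=\M_q$ and $\Lb^j_q=\Mb_q$. Both rules hold in $\Mb_q$ by \eqref{prod}, and fail in $\M_q$ when $p$ and $u$ take the value $1/q$. By \eqref{theta}, $\theta_q$ is a theorem of $\CPL$ and not of $\Mb_q$. So $\M_q\subsetneq\Mb_q\subsetneq\CPL$. Since $\bot$ entails every formula, \eqref{prod} and Lemma~\ref{unsat} give $\Mb_q=\M_q+(exp_j)$.

Let $L$ be a proper extension of $\M_q$. All non-classical values have denominator $q$, so $j(p\wedge\neg p)\vdash_{\M_q}\neg\theta_q$. By Lemma~\ref{switch}(a), $(exp_j)$ holds in $L$, that is, $\Mb_q\subseteq L$. If $L\ne\Mb_q$, then Lemma~\ref{switch}(b) and Proposition~\ref{power} give $L\supseteq\M_q+\theta_q=\CPL$.

Finally, the second rule yields a proper extension of $\M_q$ contained in $\Mb_q$, which must be $\Mb_q$.
\end{proof}

\subsection{Strong maximality with respect to an arbitrary $\Lg^i_n$}

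Let $n\mid N$. Let $D$ be the set of prime powers $q^{r+1}$ dividing $N$, with $r\ge0$, such that $q^r\mid n$ and $q^{r+1}\nmid n$. The members of $D$ are powers of distinct primes, and a divisor of $N$ divides $n$ iff it is a multiple of none of them. For $d\in D$ put $\K_d=\M_n\cap\Mb_d$.

\begin{theorem}[{\cite[Theorem~10]{CEGG}}] \label{general}
The extensions of $\M_N$ which are strongly maximal w.r.t.\ $\M_n$ are exactly the logics $\K_d$ with $d\in D$. If $\gamma(p)$ is any formula with $\M_N+\gamma=\M_n$, then $\K_d$ is axiomatized over $\M_n\cap\M_d$ by the rule $j(p\wedge\neg p)\,/\,\gamma(u)$.
\end{theorem}

\begin{proof}
An evaluation in $\mathbf C_N$ which satisfies all instances of the formulas $\theta_d$, $d\in D$, takes its values in $C_n$. So an extension of $\M_N$ having all these formulas as theorems contains $\M_n$. By Lemma~\ref{switch}(b), every logic $L$ with $\M_N\subseteq L\subsetneq\M_n$ is therefore contained in some $\K_d$.

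By \eqref{theta}, for $d,d'\in D$ the formula $\theta_d$ is a theorem of $\M_n$, and it is a theorem of $\K_{d'}$ iff $d\ne d'$. So the $\K_d$ are pairwise incomparable proper sublogics of $\M_n$. It follows that no logic lies strictly between $\K_d$ and $\M_n$. As the $\K_d$ are finitary, Remark~\ref{cover} gives the first claim.

Let $K$ be the extension of $\M_n\cap\M_d$ by the rule. The rule holds in $\M_n$, where its conclusion is a theorem, and in $\Mb_d$ by \eqref{prod}. Hence $K\subseteq\K_d$. Conversely, let $\Gamma\vdash_{\K_d}\psi$. If $\Gamma$ has a classical model, this inference holds in $\M_n\cap\M_d$ by \eqref{prod}. If not, Lemma~\ref{unsat} and the rule derive every member of $\Sub(\gamma)$ from $\Gamma$ in $K$. Since $\Gamma\vdash_{\M_n}\psi$ means $\Gamma\cup\Sub(\gamma)\vdash_{\M_N}\psi$, we get $\Gamma\vdash_K\psi$.
\end{proof}

\begin{remark}
The one-variable axioms involved are supplied by Lemma~\ref{def}. The image of an evaluation is some $C_m$, and $C_m\subseteq C_n\cup C_d$ iff $m\mid n$ or $m\mid d$. So the characteristic functions of $C_n$ and of $C_n\cup C_d$ axiomatize $\M_n$ and $\M_n\cap\M_d$ over $\M_N$, respectively.
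\end{remark}

\begin{remark}
The statement in \cite{CEGG} starts from $\Lg^i_n$ and a prime $q$. Take $N=nq$ and $(i-1)q<j\le iq$. Then $\M_n=\Lg^i_n$ and $D$ has a single member $q^{r+1}$. The two types of logics listed there are the cases $r=0$ and $r>0$ of $\K_{q^{r+1}}$.

That statement also says that no other extension of any $\Lg^j_N$ is strongly maximal w.r.t.\ $\Lg^i_n$. For this, suppose $\Lg^j_N\subseteq\Lg^i_n$, and apply Lemma~\ref{def}(b) in $\mathbf C_{Nn}$ to the characteristic functions of $C_N$ and of $\{x : x\ge j/N\}$. The first formula is a theorem of $\Lg^j_N$, hence of $\Lg^i_n$, so $n\mid N$. The second is interderivable with $p$ in $\Lg^j_N$, hence in $\Lg^i_n$, so $F_{i/n}=F_{j/N}\cap C_n$. Thus $\Lg^i_n=\M_n$, and Theorem~\ref{general} applies. Finally, for $d=q^{r+1}\in D$ the number $nq=\operatorname{lcm}(n,d)$ divides $N$. Restricting the filter to $C_{nq}$ leaves $\K_d$ unchanged and brings us back to the case $N=nq$.
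\end{remark}

\section{An application to paraconsistency} \label{ideal}

A logic is \emph{paraconsistent} if $p,\neg p\nvdash u$. Following \cite{AAZ}, a paraconsistent logic is \emph{ideal} if it is maximal w.r.t.\ $\CPL$, has no paraconsistent proper extension, and has an implication which obeys the deduction-detachment theorem and is classical on $\{0,1\}$. As in \cite{CEGG}, this implication may be a defined connective.

\begin{corollary}[{\cite[Proposition~5]{CEGG}}]
If $q$ is prime and $j/q\le1/2$, then $\Lg^j_q$ is an ideal paraconsistent logic.
\end{corollary}

\begin{proof}
Both $j/q$ and its negation are designated, so $\Lg^j_q$ is paraconsistent. It is maximal by Proposition~\ref{power}. By Theorem~\ref{prime} each proper extension contains $\Lb^j_q$, where $p,\neg p\vdash u$ holds by \eqref{prod}. Let ${\sim}p$ define the characteristic function of the non-designated values. Then ${\sim}\varphi\vee\psi$ is designated iff $\varphi$ is not or $\psi$ is, so it is an implication of the required kind.
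\end{proof}

\section{Conclusions} \label{concl}

We have derived the maximality and strong maximality theorems of \cite{CEGG} by turning a countermodel into a substitution. For an axiom, the countermodel is reproduced at any generator of the algebra, and this is the whole proof of the main theorem. For a rule, the premises must also be kept designated at the remaining values, and a classical model takes care of them.

The second argument needs definitions by cases, which Lemma~\ref{def} provides for {\L}ukasiewicz algebras. It would be interesting to know how far it can be adapted to less expressive matrices.

\end{document}
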